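\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}

\title[Hypercyclic algebras and ridge functions]{Hypercyclic algebras for real convolution operators and ridge functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which convolution operators support a hypercyclic algebra on the real smooth functions of order at most one on $\R^d$. They are exactly those whose symbol is not a ridge function, and exactly those with a nonnegative hypercyclic vector. Each of them supports a dense, infinitely generated free hypercyclic algebra, also on $C^\infty(\R^d,\R)$. This covers every non-scalar differential operator with constant real coefficients. For kernels of bounded variation on an interval, with jumps at both ends, the same characterization holds on $C^\infty(\R,\R)$.
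\end{abstract}

\maketitle

\section{Introduction}

For an operator $T$ on a topological vector space $X$, let
\[
HC(T)=\{f\in X:\ \{T^nf:\ n\ge 0\}\text{ is dense in }X\}
\]
be its set of hypercyclic vectors. When $X$ is an $F$-algebra, that is, a complete metrizable topological algebra, a nonzero subalgebra contained in $HC(T)\cup\{0\}$ is called a \emph{hypercyclic algebra} for $T$. Convolution operators have been the main test case for deciding when such an algebra exists.

On the space $H(\C)$ of entire functions these are the operators $\Phi(D)$ with $\Phi$ of exponential type, and all the non-scalar ones are hypercyclic \cite{GS}. Translations have no hypercyclic algebra \cite{ACPS}, whereas $D$ has one \cite{Sh,BM}. B\`es, Conejero and Papathanasiou \cite{BCP} used the eigenfunctions $e^{\lambda z}$ to treat symbols with a suitable convex arc in $\{|\Phi|=1\}$. Their method led to the following characterization.

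\begin{theorem}[Bayart \cite{Ba}]
Let $\Phi$ be a non-constant entire function of exponential type with $|\Phi(0)|<1$. Then $\Phi(D)$ supports a hypercyclic algebra on $H(\C)$ if and only if $\Phi$ is not a multiple of an exponential function.
\end{theorem}

Sufficient conditions for $|\Phi(0)|\ge1$ are given in \cite{Ba,BEP,BCoP}. These constructions extract roots of complex coefficients, and the choice of scalars does matter.

\begin{theorem}[B\`es, Conejero, Papathanasiou \cite{BCP}]
A non-trivial translation supports a hypercyclic algebra on $C^\infty(\R,\C)$, but not on $C^\infty(\R,\R)$.
\end{theorem}

The negative half extends to all multiplicative operators on $C^\infty(\R,\R)$ \cite{BP}. For a translation the reason is that squares are nonnegative and remain so under iteration. By Ansari's theorem $HC(T)=HC(T^k)$ \cite{An,We}, the same obstacle arises whenever some power of $T$ is positive, and this can happen for kernels that change sign. We are led to the following question.

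\begin{question}\label{Q:1}
Which convolution operators support a hypercyclic algebra of real-valued functions? Is positivity the only obstruction?
\end{question}

The operators on $C^\infty(\R^d,\R)$ that commute with translations are those of the form
\[
Tf(x)=\langle\mu,f(x+\cdot)\rangle ,
\]
where the \emph{kernel} $\mu$ is a real distribution of compact support. The \emph{symbol} of $T$ is the entire function $\Phi(w)=\langle\mu,e^{w\cdot x}\rangle$, so that $Te^{w\cdot x}=\Phi(w)e^{w\cdot x}$. Following Linnik \cite{LO}, up to a rotation of the variable, we call $\Phi$ a \emph{ridge function} if
\[
|\Phi(s+i\xi)|\le|\Phi(s)|\qquad(s,\xi\in\R^d).
\]
Symbols of positive measures have this property, and so do many others. Our main result answers Question~\ref{Q:1} for every kernel and in every dimension, on the algebra $\X$ of smooth functions of order at most one.

\begin{theorem}\label{T:main}
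Let $T$ be a convolution operator on $\X$ with real, compactly supported kernel and symbol $\Phi$. The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ supports a hypercyclic algebra.
\item[(b)] $T$ has a nonnegative hypercyclic vector.
\item[(c)] $\Phi$ is not a ridge function.
\item[(d)] The sequences that freely generate a dense hypercyclic algebra for $T$ form a residual subset of $\X^\N$.
\end{enumerate}
\end{theorem}

Here $\X$ consists of those $f\in C^\infty(\R^d,\R)$ for which all the norms
\[
\|f\|_k=\max_{|\alpha|\le k}\ \sup_{x\in\R^d}|D^\alpha f(x)|\exp\big(-|x|^{1+1/k}\big)\qquad(k\in\N)
\]
are finite. It is a Fr\'echet space and an $F$-algebra, it contains the exponential polynomials, and every convolution operator acts on it. The test functions are dense in $\X$. So are the polynomials, because the Taylor series of $e^{i\xi\cdot x}$ and the Fourier integral of a test function converge in each norm.

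The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. We prove (c)$\Rightarrow$(d) in Section~\ref{S:2} and (b)$\Rightarrow$(c) in Section~\ref{S:3}. Along the way we obtain the following result without growth restrictions.

\begin{theorem}\label{T:smooth}
Let $T$ be a convolution operator on $C^\infty(\R^d,\R)$ with kernel $\mu$ and symbol $\Phi$.
\begin{enumerate}
\item[(i)] If $\Phi$ is not a ridge function, then the sequences that freely generate a dense hypercyclic algebra for $T$ are residual in $C^\infty(\R^d,\R)^\N$.
\item[(ii)] Suppose that $d=1$ and $\mu=p(x)\,dx$, where $p$ has bounded variation, vanishes outside $[a,b]$, and satisfies $p(a+)p(b-)\ne0$. Then $T$ supports a hypercyclic algebra if and only if $\Phi$ is not a ridge function.
\end{enumerate}
\end{theorem}

We do not know whether the converse of (i) holds for all kernels; see Question~\ref{Q:2}.

The closest earlier work on the positivity side is a theorem of De Angelis \cite{DA}, see also \cite{BE}. It states that a real polynomial $P$ with positive extreme coefficients has a power with all coefficients positive if and only if $|P(z)|<P(|z|)$ off $[0,\infty)$ and the two coefficients next to the extreme ones are positive. In Section~\ref{S:3} we assume only the non-strict inequality, for an arbitrary distribution, and recover positivity of the powers after smoothing. Background on linear dynamics may be found in \cite{BM,GP}.

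\section{Existence of hypercyclic algebras and its consequences}\label{S:2}

The constructions in \cite{BCP,Ba} arrange for all powers of a function but one to be small after $n$ iterations. Here we prescribe all the powers at once. We add to the function a large term whose powers barely see the frequencies at which the ridge inequality fails, and then use a small oscillation at those frequencies to solve the resulting equations.

\begin{proposition}\label{P:key}
Suppose that $\Phi$ is not a ridge function, and let $m\ge2$. For $1\le j\le m$ let $v_j(x)$ and
\[
Q_j(x,y)=y^j+\sum_{l<j}u_{j,l}(x)y^l
\]
be real polynomials. Then there are $H_n\in\X$ such that $H_n\to0$ and $T^nQ_j(\cdot,H_n)\to v_j$ in $\X$ for each $j$.
\end{proposition}

We fix $m$ and some notation. Choose $R,\nu\in\N$ with
\[
|\langle\mu,f\rangle|\le C\max_{|\alpha|\le\nu}\ \sup_{|x|\le R}|D^\alpha f(x)|.
\]
Constants $C$ never depend on $n$, all assertions are for large $n$, and the index $n$ is often omitted. A sequence $(F_n)$ in the complexification of $\X$ is \emph{tame} if
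\begin{equation}\label{E:tame}
|D^\alpha F_n(x)|\le C^ne^{C|x|}\qquad(x\in\R^d)
\end{equation}
for $|\alpha|\le(\nu+1)n$. Sums and products of tame sequences are tame. If $(F_n)$ is tame, then $(T^nF_n)$ satisfies \eqref{E:tame} for $|\alpha|\le n$, with a new constant.

Put $N=\lceil n/\sqrt{\log n}\,\rceil$. Thus $C^N=e^{o(n)}$, while $(N\log n)/n\to\infty$. Let
\[
JF=\big(D^\alpha T^nF(0)\big)_{|\alpha|<N},
\]
measured in the maximum norm. The letter $q$ denotes a real polynomial $\sum_{|\alpha|<N}q_\alpha w^\alpha$. We write $\|q\|=\sum|q_\alpha|$ and $q[F]=\sum q_\alpha D^\alpha T^nF(0)$. Then
\begin{equation}\label{E:q}
q\big[(x_1/n)^Me^{w\cdot x}\big]=n^{-M}\partial_1^M(q\Phi^n)(w).
\end{equation}
If $K$ is a fixed ball in $\C^d$, or a fixed cube in some $s+i\R^d$, then Chebyshev's growth estimate for polynomials, applied in each variable, gives
\begin{equation}\label{E:cheb}
\max_K|q|\ge C^{-N}\|q\|.
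\end{equation}

We first reduce the problem to finitely many equations.

\begin{lemma}\label{L:taylor}
If $F_n\in\X$ satisfies \eqref{E:tame} for $|\alpha|\le N$, and $D^\alpha F_n(0)=0$ for $|\alpha|<N$, then $F_n\to0$ in $\X$.
\end{lemma}

\begin{proof}
Fix $k$, and take $\theta<1$ with $\theta(1+1/k)>1$. For $|\beta|\le k$ and $|x|\le n^\theta$, Taylor's formula gives
\[
|D^\beta F_n(x)|\le C^n\frac{(dn^\theta)^{N-|\beta|}}{(N-|\beta|)!}\le C^nn^{-(1-\theta)N/2}\to0 .
\]
On $|x|\ge n^\theta$, the function $C^n\exp(C|x|-|x|^{1+1/k})$ tends uniformly to $0$.
\end{proof}

The next lemma solves those equations. Its hypotheses say that a linearized map is onto, and that the constant and nonlinear terms are small in comparison.

\begin{lemma}\label{L:crit}
Let $h=h_n$ be a real tame sequence whose derivatives of order less than $N$ vanish at $0$. Let $\K=\K_n$ be uniformly tame families of functions, closed under conjugation. Suppose there are $E_1,\dots,E_m\in\R$ and $\lambda>0$ such that:
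\begin{enumerate}
\item[(A)] $\|J(h^j)\|\le e^{n(E_j-5\lambda)}$ for $1\le j\le m$;
\item[(B)] $\|J(h^j\kappa_1\cdots\kappa_l)\|\le e^{n(E_j+\lambda)}$ for $2\le l\le j\le m$ and $\kappa_1,\dots,\kappa_l\in\K$;
\item[(C)] for all $q_1,\dots,q_m$,
\[
\sup_{\kappa\in\K}\Big|\sum_{j=1}^me^{-nE_j}q_j[h^j\kappa]\Big|\ge e^{-\lambda n}\max_j\|q_j\|.
\]
\end{enumerate}
Then the conclusion of Proposition~\ref{P:key} holds.
\end{lemma}

\begin{proof}
Replace the members of $\K$ by their real and imaginary parts. This preserves (B), and preserves (C) up to a factor $1/2$. By compactness of the unit sphere of tuples $(q_j)$, finitely many of these real functions give (C) up to a factor $1/3$. Let $S$ be their absolutely convex hull, multiplied by $e^{-3\lambda n}$, and put
\[
\Lambda\kappa=\big(je^{-nE_j}J(h^j\kappa)\big)_{1\le j\le m}.
\]
By (C) and the separation theorem, $\Lambda(S)$ contains the ball of radius $e^{-4\lambda n}/(3m)$ about $0$ in the maximum norm.

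For $c>0$ and $\kappa\in S$ let $H=e^{cn}h(1+\kappa)$, and define $\Xi=(\Xi_j)$ by
\[
e^{-n(E_j+jc)}\Big(JQ_j(\cdot,H)-\big(D^\alpha v_j(0)\big)_{|\alpha|<N}\Big)=(\Lambda\kappa)_j+\Xi_j(\kappa).
\]
Expand $(1+\kappa)^j$ in the leading term of $Q_j$ and use (A) and (B). For the lower terms of $Q_j$ use tameness. We get
\[
\|\Xi_j(\kappa)\|\le e^{-5\lambda n}+2^me^{-6\lambda n}e^{\lambda n}+C^ne^{-cn},
\]
with $C$ independent of $c$. Fix $c$ so large that the right side is $O(e^{-5\lambda n})$. Then the map
\[
\kappa\mapsto\{\kappa'\in S:\ \Lambda\kappa'=-\Xi(\kappa)\}
\]
has nonempty convex values and closed graph on the finite-dimensional compact convex set $S$. By Kakutani's theorem it has a fixed point. For the corresponding $H_n$, Lemma~\ref{L:taylor} applies both to $H_n$ and to $T^nQ_j(\cdot,H_n)-v_j$.
\end{proof}

From now on in this section $\Phi$ is not a ridge function. The set of $s\in\R^d$ with $\sup_\xi|\Phi(s+i\xi)|>|\Phi(s)|$ is nonempty and open. Suppose that $z\mapsto\Phi(zs)$ had the form $ce^{az}$ for every such $s$. Then $\Phi$ would be $0$ or $\Phi(0)\exp(\nabla\Phi(0)\cdot w/\Phi(0))$, and both are ridge functions. So after a rotation we may assume that
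\begin{equation}\label{E:norm}
\begin{gathered}
\phi(z):=\Phi(ze_1)\text{ is not of the form }ce^{az},\\
\sup_\xi|\Phi(te_1+i\xi)|>|\phi(t)|\text{ for all $t$ in an open interval }I\subset(0,\infty).
\end{gathered}
\end{equation}
The first property rules out cancellation between different powers.

\begin{lemma}\label{L:indep}
Let $\Phi(w^*)\ne0$ and $\eta>0$. For each sufficiently small $\epsilon>0$ there is $\beta\in(0,\epsilon/m)$ such that, for large $n$ and all $q_1,\dots,q_m$,
\[
\sup_{|w-w^*|\le\epsilon}\Big|\sum_{j=1}^mq_j\big[(x_1/n)^{jN}e^{w\cdot x+j\beta x_1}\big]\Big|\ge|\Phi(w^*)|^ne^{-\eta n}\max_j\|q_j\|.
\]
\end{lemma}

\begin{proof}
Take $\epsilon$ so that $|\Phi|>|\Phi(w^*)|e^{-\eta/2}$ on the ball $\Omega=B(w^*,3\epsilon)$, and let $L$ be a branch of $\log\Phi$ there. We have $\partial_1^2L\not\equiv0$, since otherwise $\phi\phi''=(\phi')^2$, against \eqref{E:norm}. Near a point where $\partial_1^2L\ne0$, the function $\partial_1L$ is injective in $w_1$. Hence for small $\beta$ the functions $U_j(w)=\Re L(w+j\beta e_1)$ have non-constant pairwise differences on $B(w^*,\epsilon)$.

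Let $M=jN$, let $q$ depend on $n$ with $\|q\|=1$, and put $g=\Phi^{-n}n^{-M}\partial_1^M(q\Phi^n)$. We claim that
\begin{equation}\label{E:claim}
n^{-1}\log|g|\to0\quad\text{in }L^1_{\rm loc}(\Omega).
\end{equation}
Cauchy's estimate on discs of radius $M/n$ gives $|g|\le C^N$ locally uniformly. For a lower bound, choose a closed ball $B_0$ and $z\in\C$ with $0<|z|\le1$ such that $K=B_0+[0,z]e_1$ lies in $\Omega$ and $\Re(z\partial_1L)\le-c<0$ on $K$. By \eqref{E:cheb} there is $w^0\in B_0$ with $|q(w^0)|\ge C^{-N}$. Expand $q\Phi^n$ in the first variable about $w^0+ze_1$, to order $M-1$, and evaluate at $w^0$. By Cauchy's estimate again, the Taylor polynomial has modulus at most
\[
M(n/M)^MC^N|\Phi(w^0+ze_1)|^n\le e^{-cn+o(n)}|\Phi(w^0)|^n .
\]
The remainder is at most $(n^M/M!)|\Phi(w^0)|^n\max_K|g|$, and $n^M/M!=e^{o(n)}$. Therefore $\max_K|g|\ge e^{-o(n)}$.

We now use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. A sequence that is locally bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Moreover the upper limit of the maxima on a compact set is at most the maximum of the limit. So every subsequential limit of $n^{-1}\log|g|$ is nonpositive and has maximum $0$ on $K$. It vanishes by the maximum principle, which proves \eqref{E:claim}.

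Suppose the lemma fails for infinitely many $n$, with $\max_j\|q_j\|=1$. Along a subsequence $n^{-1}\log\|q_j\|\to c_j\in[-\infty,0]$, where $\max c_j=0$, and \eqref{E:claim} holds almost everywhere for each normalized nonzero $q_j$. By \eqref{E:q}, for almost every $w\in B(w^*,\epsilon)$ the $j$th summand has exponential growth rate $c_j+U_j(w)$. For almost every $w$ the finite ones among these rates are distinct. The sum then has rate $\max_j(c_j+U_j(w))\ge\log|\Phi(w^*)|-\eta/2$, a contradiction.
\end{proof}

If the ridge inequality holds at $s=0$, we must work with the part of $\mu^{*n}$ that lies in a suitable slab. Assume for the next lemma that $|\Phi(i\xi)|\le|\Phi(0)|$ for all $\xi$. By the Phragm\'en--Lindel\"of and three lines theorems,
\[
W(t)=\sup_{\xi\in\R^d}\log|\Phi(te_1+i\xi)|
\]
is finite and convex on $\R$. Write
\[
\gamma(t,\tau)=W(t)-\max_{|\omega|\le\tau}\log|\phi(t+i\omega)|,\qquad
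[F]=\max_{|\alpha|\le2N}\ \sup_{|x|\le2Rn}|D^\alpha F(x)|.
\]
Note that $[FG]\le e^{o(n)}[F][G]$.

We use the standard cutoffs with many controlled derivatives, as in \cite[Theorem 1.3.5]{Ho}. Given $\ell,\tau>0$, let $M=\lfloor\ell\tau n/(9m)\rfloor$. Let $\chi$ be the convolution of the indicator of $[-2\ell n,2\ell n]$ with $M$ centered uniform densities of radius $\ell n/(3M)$, with $(\nu+1)n$ centered uniform densities of radius $\ell/(3\nu+3)$, and with a fixed mollifier. Then $\chi=1$ on $[-\ell n,\ell n]$, $\chi=0$ outside $[-3\ell n,3\ell n]$, and
\[
|\chi^{(k)}|\le\Big(\frac{\tau}{3m}\Big)^k\quad(k\le M),\qquad|\chi^{(k)}|\le C^k\quad(k\le(\nu+1)n).
\]
Put $\chi_v(x)=\chi(x_1-nv)$. This sequence is tame, and $[\chi_v]\le e^{o(n)}$.

\begin{lemma}\label{L:est}
Fix $t,v,b\in\R$. The following estimates hold, uniformly in the smooth function $F$.
\begin{enumerate}
\item[(i)] $\|JF\|\le e^{nW(t)+o(n)}[e^{-tx_1}F]$.
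\item[(ii)] If $W'(t)$ exists and equals $v$, there is $\delta>0$ such that
\[
\|J((1-\chi_v^j)F)\|\le e^{n(W(t)-\delta)+o(n)}[e^{-tx_1}F]\qquad(1\le j\le m+1).
\]
\item[(iii)] If $g=\chi_v^j\,(x_1/n)^Pe^{b(x_1-nv)}$ with $1\le j\le m$ and $0\le P\le mN$, then
\[
n^{-1}\log\|Jg\|\le W(t)-tv+3\ell|t-b|-\min\Big\{\gamma(t,\tau),\frac{\ell\tau}{9m}\Big\}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a test function $\zeta$ supported in $|x|<2R$ and equal to $1$ near the ball $|x|\le R$. For $|\alpha|<N$ write
\[
\zeta(x/n)e^{-tx_1}D^\alpha F(x)=\int f(\xi)e^{i\xi\cdot x}\,d\xi .
\]
Integrating by parts $d+1$ times gives $\|f\|_{L^1}\le e^{o(n)}[e^{-tx_1}F]$. Since $\mu^{*n}$ is supported in $|x|\le Rn$, we have $D^\alpha T^nF(0)=\int f(\xi)\Phi(te_1+i\xi)^nd\xi$.

(ii) Choose $\eta>0$ with $W(t\pm\eta)\le W(t)\pm\eta v+\eta\ell/2$. Split $1-\chi_v^j$ into its parts supported in $x_1\ge n(v+\ell)$ and in $x_1\le n(v-\ell)$. Apply (i) at $t+\eta$ to the first and at $t-\eta$ to the second. This gives the claim with $\delta=\eta\ell/2$.

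(iii) Let $g_0(y)=\chi(y)^j(v+y/n)^P$ and $G(z)=\int g_0(y)e^{-zy}dy$. Leibniz's rule gives $|g_0|\le C^N$ and $|g_0^{(M)}|\le C^N(\tau/3+P/n)^M$. Hence
\[
|G(t-b+i\omega)|\le e^{3\ell|t-b|n+o(n)}\min\big\{1,(\tau/(3|\omega|))^M\big\}.
\]
By Fourier inversion, the entries of $Jg$ are zero or of the form
\[
\frac1{2\pi}\int G(t-b+i\omega)\,e^{-(t+i\omega)nv}(t+i\omega)^k\phi(t+i\omega)^n\,d\omega\qquad(k<N).
\]
On $|\omega|\le\tau$ use $|\phi|\le e^{W(t)-\gamma(t,\tau)}$. On $|\omega|>\tau$ use $|\phi|\le e^{W(t)}$, $N=o(M)$ and $3^{-M}\le e^{-M}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
We verify the hypotheses of Lemma~\ref{L:crit} in three cases. In each, tameness and the vanishing of $h$ at $0$ are immediate from the formulas.

\emph{Case 1: $|\Phi(i\xi)|>|\Phi(0)|$ for some $\xi$.} Let $E(B)=\max_{|\xi|\le B}\log|\Phi(i\xi)|$. Choose $B_0>0$ and $E_0\in\R$ with $\log|\Phi(0)|<E_0<E(B_0)$. Since $E(B)=O(\log B)$, the numbers $E(m^kB_0)-E_0$ do not grow geometrically. So there is $B\ge B_0$ with
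\[
E(mB)-E_0<\tfrac65\big(E(B)-E_0\big).
\]
Let $E_j=E(B)$ for $1\le j\le m$ and $\lambda=(E(B)-E_0)/5$. Take $w^*=i\xi^*$ with $|\xi^*|\le B$ and $\log|\Phi(w^*)|=E(B)$. With $\epsilon,\beta$ from Lemma~\ref{L:indep} for $\eta=\lambda$, put
\[
h=(x_1/n)^Ne^{\beta x_1},\qquad\K=\{e^{w\cdot x},\ e^{\bar w\cdot x}:\ |w-w^*|\le\epsilon\}.
\]
Then (C) is Lemma~\ref{L:indep}. By \eqref{E:q} and Cauchy's estimate,
\[
\big\|J\big((x_1/n)^{jN}e^{w'\cdot x}\big)\big\|\le e^{o(n)}\max_{|w-w'|\le\epsilon}|\Phi(w)|^n
\]
for bounded $w'$. In (A) we have $|w'|\le\epsilon$. In (B), $w'$ is within $(m+1)\epsilon$ of $\{i\xi:|\xi|\le mB\}$. As $\log|\Phi(0)|<E_j-5\lambda$ and $E(mB)<E_j+\lambda$, both conditions hold when $\epsilon$ is small.

In the remaining cases $|\Phi(i\xi)|\le|\Phi(0)|$ for all $\xi$, so Lemma~\ref{L:est} is available.

\emph{Case 2: $W$ is strictly convex on $I$.} We give each power its own slab. Choose points $t_1<\dots<t_m$ of $I$ at which $v_k=W'(t_k)$ exists and is nonzero, and let $a_k=W(t_k)-t_kv_k$. The $v_k$ increase strictly, and by convexity $a_{k+1}\le W(t_k)-t_kv_{k+1}<a_k$. Define
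\[
\theta_1=0,\qquad\theta_{k+1}=\theta_k+\frac{a_k-a_{k+1}}{k+1/2},\qquad E_j=j\theta_j+a_j .
\]
The sequence $k\mapsto j\theta_k+a_k$ increases strictly up to $k=j$ and decreases strictly afterwards. So there is $\gamma_0>0$ with $j\theta_k+a_k\le E_j-2\gamma_0$ whenever $k\ne j$.

By \eqref{E:norm} we can choose $\tau>0$ with all $\gamma(t_k,\tau)>0$. Choose $\ell$ so that $3m\ell t_m<\gamma_0$ and the intervals $[v_k-3\ell,v_k+3\ell]$ are disjoint and omit $0$. Let $\delta$ serve in Lemma~\ref{L:est}(ii) for every $t_k$. Put
\[
\lambda=\tfrac16\min\Big\{\gamma_0,\ \frac{\ell\tau}{9m},\ \min_k\gamma(t_k,\tau)\Big\},
\]
and fix $0<\eta<\min\{\lambda,\delta\}$. Take cubes $K_k\subset\R^d$ on which $\log|\Phi(t_ke_1+i\xi)|\ge W(t_k)-\eta$. Define
\[
h=\sum_{k=1}^mh_k,\qquad h_k=\chi_{v_k}\exp\big(n\theta_k+t_k(x_1-nv_k)/k\big),
\]
and let $\K$ consist of the functions $\chi_{v_k}e^{\pm i\xi\cdot x}$ with $\xi\in K_k$. The supports of the $h_k$ are disjoint, so $h^j=\sum_kh_k^j$.

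Let $\Pi$ be a product, possibly empty, of at most $m$ members of $\K$. Lemma~\ref{L:est}(i) at $t_k$ gives
\begin{equation}\label{E:cross}
\|J(h_j^j\Pi)\|\le e^{nE_j+o(n)},\qquad\|J(h_k^j\Pi)\|\le e^{n(E_j-\gamma_0)+o(n)}\quad(k\ne j).
\end{equation}
This proves (B). Lemma~\ref{L:est}(iii), with $b=t=t_j$ and $P=0$, gives $\|J(h_j^j)\|\le e^{n(E_j-6\lambda)+o(n)}$. Together with \eqref{E:cross} this proves (A).

For (C), normalize so that $\|q_k\|=\max_j\|q_j\|=1$. By \eqref{E:cheb} there is $\xi\in K_k$ with $|q_k(w)|\ge C^{-N}$ at $w=t_ke_1+i\xi$. Take $\kappa=\chi_{v_k}e^{i\xi\cdot x}$. By Lemma~\ref{L:est}(ii),
\[
e^{-nE_k}q_k[h^k\kappa]=e^{-nW(t_k)}q_k\big[\chi_{v_k}^{k+1}e^{w\cdot x}\big]
=e^{-nW(t_k)}q_k(w)\Phi(w)^n+O(e^{-\delta n+o(n)}).
\]
This has modulus at least $e^{-\eta n-o(n)}$. The other summands in (C) are at most $e^{-\gamma_0n+o(n)}$ by \eqref{E:cross}, so (C) holds.

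\emph{Case 3: $W$ is affine, with slope $v$, near some $t\in I$.} Now all the powers share one slab. Put $a=W(t)-tv$. Then $|\phi(z)e^{-vz}|\le e^a$ on a strip around the line $\Re z=t$. By \eqref{E:norm} and the maximum principle the inequality is strict, so $\gamma(t,\tau)>0$ for every $\tau$. Set $\tau=216m^2t$, choose $\ell>0$ with $24m\ell t\le\gamma(t,\tau)$, and let
\[
\lambda=4m\ell t,\qquad E_j=a\quad(1\le j\le m).
\]
The minimum in Lemma~\ref{L:est}(iii) then equals $6\lambda$.

Take $\delta$ from Lemma~\ref{L:est}(ii), and $0<2\eta<\min\{\lambda,\delta\}$. Choose $w^*=te_1+i\xi^*$ with $\log|\Phi(w^*)|>W(t)-\eta$, and take $\epsilon<t$ and $\beta$ from Lemma~\ref{L:indep}. Put
\[
h=\chi_v\,(x_1/n)^Ne^{\beta x_1},\qquad\kappa_w=\chi_ve^{w\cdot x-ntv}\quad(|w-w^*|\le\epsilon),
\]
and let $\K$ consist of the $\kappa_w$ and their conjugates. Parts (iii) and (i) of Lemma~\ref{L:est} give, respectively,
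\begin{align*}
n^{-1}\log\|J(h^j)\|&\le a+3\ell t-6\lambda+O(\epsilon)+o(1),\\
n^{-1}\log\|J(h^j\kappa_1\cdots\kappa_l)\|&\le a+3(l-1)\ell t+O(\epsilon)+o(1).
\end{align*}
The constants in $O(\epsilon)$ depend only on $m,R,v$. So (A) and (B) hold for small $\epsilon$. Finally,
\[
e^{-na}q_j[h^j\kappa_w]=e^{-nW(t)}q_j\big[\chi_v^{j+1}(x_1/n)^{jN}e^{w\cdot x+j\beta x_1}\big].
\]
By Lemma~\ref{L:est}(ii), deleting $\chi_v^{j+1}$ changes this by at most $e^{n(-\delta+O(\epsilon)+o(1))}\|q_j\|$. After the deletion, Lemma~\ref{L:indep} bounds the supremum in (C) from below by $e^{-2\eta n}\max_j\|q_j\|$. Hence (C) holds for small $\epsilon$.
\end{proof}

The passage to algebras follows the Baire category scheme of \cite{BM,BP}.

\begin{proof}[Proof of Theorem~\ref{T:main}, {\rm(c)$\Rightarrow$(d)}, and of Theorem~\ref{T:smooth}{\rm(i)}]
Let $X$ be $\X$ or $C^\infty(\R^d,\R)$. Fix $r,g\in\N$, and nonempty open sets $V_\alpha\subset X$ indexed by the $\alpha\in\N_0^r$ with $1\le|\alpha|\le g$. Consider the set of $f=(f_i)\in X^\N$ for which some $n$ satisfies
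\[
T^n(f_1^{\alpha_1}\cdots f_r^{\alpha_r})\in V_\alpha\quad\text{for all these }\alpha.
\]
It is open. To see that it is dense, take polynomials $u_1,\dots,u_r$ and $v_\alpha\in V_\alpha$. The polynomials $\prod_i(u_i+y^{(g+1)^{i-1}})^{\alpha_i}$ are monic in $y$ and have pairwise distinct positive degrees. By Proposition~\ref{P:key} there are $H_n\to0$ such that $f_i=u_i+H_n^{(g+1)^{i-1}}$ satisfy the requirement for large $n$. These $f_i$ converge to $u_i$.

Let $r,g$ vary, and let the $V_\alpha$ run through a countable base. By Baire's theorem, for a residual set of $f$ every finite tuple of distinct non-constant monomials in the $f_i$ is hypercyclic for $T\oplus\dots\oplus T$. Then $P(f)$ is hypercyclic, and in particular nonzero, for every nonzero polynomial $P$ without constant term. So $f$ freely generates a hypercyclic algebra. Finally, the dense sequences are residual in $X^\N$.
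\end{proof}

\subsection{Some consequences of Theorem~\ref{T:smooth}}
No condition on the size of $\Phi(0)$ appears in these results.

\begin{corollary}
A nonzero convolution operator supports a dense, infinitely generated free hypercyclic algebra on $C^\infty(\R^d,\R)$ if its symbol has a real zero or is unbounded on $i\R^d$. This applies to every non-scalar differential operator with constant real coefficients, such as the Laplacian or $aI+b\frac{d}{dx}$ with $b\ne0$.
\end{corollary}

\begin{proof}
A ridge function is bounded on $i\R^d$. If it vanishes at a real point $s$, it vanishes on $s+i\R^d$ and hence everywhere. A non-constant polynomial is unbounded on $i\R^d$.
\end{proof}

\begin{example}
Let $\tau_kf=f(\cdot+k)$. The operator $\tau_1-aI$ supports a hypercyclic algebra on $C^\infty(\R,\R)$ if and only if $a>0$. Indeed, $e^z-a$ has a real zero when $a>0$, and the operator is positive when $a\le0$.
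\end{example}

\begin{example}
The position of a negative coefficient matters. Let $0<\epsilon\le1/2$. The operator $I-\epsilon\tau_1+\tau_2+\tau_3$ supports a hypercyclic algebra on $C^\infty(\R,\R)$, because its symbol satisfies $\Phi(s+i\pi)>\Phi(s)>0$ when $e^{2s}<\epsilon$. The operator $I+\tau_1-\epsilon\tau_2+\tau_3+\tau_4$ supports none, because its square has nonnegative coefficients.
\end{example}

\section{Hypercyclic algebras and ridge functions}\label{S:3}

\subsection{Positivity after smoothing}
The implication (b)$\Rightarrow$(c) rests on the following theorem.

\begin{theorem}\label{T:pos}
Let $\Phi$ be a ridge function with $\Phi(0)>0$. There are linear functionals $\sigma_n$ and $\sigma\ne0$ on $\X$, bounded for $\|\cdot\|_4$, such that $\sigma_n\to\sigma$ in the dual norm and, for all large $n$,
\[
\sigma_n(T^nf)\ge0\qquad\text{whenever }0\le f\in\X .
\]
\end{theorem}

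Suppose first that $\Phi(w+ze)=e^{az}\Phi(w)$ identically, for some real unit vector $e$ and some real $a$. After a rotation $\mu=\mu'\otimes\delta_a$, and the theorem for $\mu$ follows from the theorem for $\mu'$ by restricting functions to $x_d=0$. In dimension zero it is trivial. We may therefore assume that no such $e$ exists. In this subsection $C,c>0$ depend only on $\mu$.

As a nonzero ridge function, $\Phi$ has no real zeros. By the three lines theorem $u=\log\Phi$ is convex on $\R^d$. Since $u(s)\le R|s|+O(\log(2+|s|))$, it is $R$-Lipschitz, and so
\[
|\Phi(s+z)|\le\Phi(s)e^{R|\Re z|}\qquad(s\in\R^d,\ z\in\C^d).
\]
Thus each derivative of $\Phi(s+\cdot)/\Phi(s)$ is bounded on $|\Re z|\le1$, uniformly in $s$. It follows that there is $r>0$ with this property:
\begin{itemize}
\item[$(*)$] If $|\Phi(s+i\xi)|\ge\Phi(s)/2$, then $L=\log\Phi$ has a holomorphic branch on $B(s+i\xi,r)$, whose derivatives of orders $1,2,3$ are bounded by $C$.
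\end{itemize}
Let $\Sigma(s)$ be the Hessian of $u$, and put
\[
\varphi_s(\xi)=\frac{\Phi(s+i\xi)}{\Phi(s)}\,e^{-i\xi\cdot\nabla u(s)},\qquad\text{so that }|\varphi_s|\le1 .
\]
Part (i) of the next lemma is due to Eremenko and Fryntov \cite{EF}, following Michelen and Sahasrabudhe \cite{MS}. We include a short proof based on their reflection argument.

\begin{lemma}\label{L:local}
There is $\delta\in(0,1)$ such that the following hold for all $s\in\R^d$.
\begin{enumerate}
\item[(i)] For $|\xi|\le\delta$ we have $\log\varphi_s(\xi)=-\frac12(1+\rho)\,\Sigma(s)\xi\cdot\xi$, where $|\rho|\le C|\xi|\le\frac12$.
\item[(ii)] $e^{-C(1+|s|)}I\le\Sigma(s)\le CI$.
\item[(iii)] Let $0\le A\le n$, and let $\theta^2$ be the least eigenvalue of $Q=n\Sigma(s)+2AI$. Let $B$ be Lipschitz on $|\xi|\le\delta$ with constant $\Lambda\ge1$, and $B(0)=1$. If $\theta\ge C\Lambda$, then
\[
\Re\int_{|\xi|\le\delta}B(\xi)e^{-A|\xi|^2}\varphi_s(\xi)^n\,d\xi\ge cn^{-d/2}.
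\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a real unit vector $e$, let $g(z)=L(s+ze)$ on the strip $|\Im z|<r$, taken real on $\R$. For $0<b<r$, the harmonic function $\Re(g(z)-g(z+ib))$ is bounded on $-b/2\le\Im z\le0$. It vanishes on the lower edge by symmetry, and is nonnegative on the upper edge by the ridge inequality. So it is nonnegative. Differentiating at the lower edge shows that $\Im g'\ge0$ for $0<\Im z<r/2$.

Write $g'(z)=\sum c_jz^j$ and $r_0=r/3$. For $j\ge1$,
\[
c_jr_0^j=\frac2\pi\int_0^\pi\Im g'(r_0e^{iy})\sin jy\,dy .
\]
Since $|\sin jy|\le j\sin y$, we get $|c_j|r_0^{j-1}\le jc_1$. As $c_1=\Sigma(s)e\cdot e$, this proves (i). Applied at every point of the line, it also gives $|g'''|\le Cg''$ on $\R$.

(ii) The upper bound follows from $(*)$. Suppose that $u(te)+u(-te)$ is bounded in $t$ for some unit vector $e$. Then $u$ is affine on $\R e$, say with slope $a$. Being convex and Lipschitz, it satisfies $u(s+te)=u(s)+at$ for all $s$. The ridge inequality and Liouville's theorem now give $\Phi(w+ze)=e^{az}\Phi(w)$, which we have excluded.

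So the convex function $u(s)+u(-s)$ is unbounded on every ray, and is therefore at least $c|s|-C$. For $g$ as above and $t>0$,
\[
ct-C-4R|s|\le g(t)+g(-t)-2g(0)\le t^2e^{Ct}g''(0).
\]
Take $t$ to be a large constant multiple of $1+|s|$.

(iii) Substitute $\xi=Q^{-1/2}y$, so that $|\xi|\le|y|/\theta$. By (i), the integrand differs from $e^{-|y|^2/2}$ by at most $C\theta^{-1}(\Lambda|y|+|y|^3)e^{-|y|^2/4}$. The new domain contains the ball $|y|\le\delta\theta$, and $\det Q\le Cn^d$.
\end{proof}

The ridge inequality may be an equality, or nearly so, at non-real points, and $|\varphi_s|^n$ may have much wider peaks there than at $\xi=0$. We damp these peaks with the entire function
\[
\Psi=\det\big(\Phi\,\partial_i\partial_j\Phi-\partial_i\Phi\,\partial_j\Phi\big)_{i,j}=\Phi^{2d}\det L'',
\]
where $L''$ is the complex Hessian. Put $k=2d+1$. Being a polynomial in the derivatives of $\Phi$, the function $\Psi^k$ is the symbol of a real distribution $\psi$ of compact support. By $(*)$, the bounds preceding it, and Lemma~\ref{L:local}(ii),
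\begin{equation}\label{E:Psi}
|\Psi(s+i\xi)|+|\nabla\Psi(s+i\xi)|\le C\Phi(s)^{2d}\le e^{C(1+|s|)}\Psi(s).
\end{equation}

\begin{lemma}\label{L:peaks}
For every $s\in\R^d$ and every unit cube $K\subset\R^d$,
\[
\int_K|\Psi(s+i\xi)|^k|\varphi_s(\xi)|^n\,d\xi\le Cn^{-d/2}\Phi(s)^{2dk}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(s,\xi)=u(s)-\log|\Phi(s+i\xi)|\ge0$. The set where $\Delta>\log2$ contributes at most $C2^{-n}\Phi(s)^{2dk}$. Around each of the other points, $\Delta$ has bounded first and second derivatives in $(s,\xi)$ on a ball of fixed radius, by $(*)$. Since $\Delta\ge0$, it follows that $|\nabla\Delta|\le C\sqrt\Delta$ at such a point. This says that
\begin{equation}\label{E:drift}
|\nabla L(s+i\xi)-\nabla u(s)|\le C\sqrt{\Delta(s,\xi)} .
\end{equation}

For $0<\epsilon\le C$ and $\lambda>0$ let
\[
Z(\epsilon,\lambda)=\{\xi\in K:\ \Delta(s,\xi)\le\min\{\lambda,\log2\},\ |\det L''(s+i\xi)|\ge\epsilon\}.
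\]
On this set $\|(L'')^{-1}\|\le C/\epsilon$. If two of its points satisfy $|\xi-\xi'|\le c\epsilon$, Taylor's formula gives
\[
|\nabla L(s+i\xi)-\nabla L(s+i\xi')|\ge c\epsilon|\xi-\xi'|.
\]
Then $|\xi-\xi'|\le C\sqrt\lambda/\epsilon$ by \eqref{E:drift}. Covering $K$ by $C\epsilon^{-d}$ cubes of diameter $c\epsilon$, we see that $Z(\epsilon,\lambda)$ has measure at most $C\epsilon^{-2d}\lambda^{d/2}$. Hence
\[
\int_{K\cap\{\Delta\le\log2\}}|\det L''|^ke^{-n\Delta}\,d\xi\le C\int_0^C\!\!\int_0^\infty\epsilon^{k-1-2d}\lambda^{d/2}\,ne^{-n\lambda}\,d\lambda\,d\epsilon\le Cn^{-d/2}.
\]
Since $|\Psi(s+i\xi)|\le\Phi(s)^{2d}|\det L''(s+i\xi)|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
Let $\gamma_A$ be the Gaussian density with Laplace transform $e^{Aw\cdot w}$. Put $b_n=(\log n)^{4/3}$. For a constant $a\ge1$ to be chosen, define
\[
\rho_n=\int_a^{b_n}e^{-A^2}\,\psi*\gamma_A\,dA,\qquad\sigma_n=\rho_n+e^{-b_n^2}\gamma_{3b_n}.
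\]
For $A\ge1$, the norms of $\gamma_A$ and $\psi*\gamma_A$ in $L^1(e^{|x|^{5/4}}dx)$ are at most $\exp(CA^{5/3})$. So $\sigma_n$ converges in that space to $\sigma=\int_a^\infty e^{-A^2}\psi*\gamma_A\,dA$, and $\sigma\ne0$ because $\Psi(0)>0$. We regard these functions as functionals on $\X$. Since $\sigma_n(T^nf)=\int f\,(\sigma_n*\mu^{*n})$, it suffices to show that $\sigma_n*\mu^{*n}\ge0$ for large $n$.

Fix $x\in\R^d$, and let $s$ minimize $nu(s)+3b_n|s|^2-s\cdot x$. Then $x=n\nabla u(s)+6b_ns$. Put $Y=(2\pi)^{-d}e^{nu(s)-s\cdot x}$. If $g$ is $\rho_n$ or $\gamma_{3b_n}$, and $\Theta$ is its Laplace transform, Fourier inversion gives
\begin{equation}\label{E:inv}
g*\mu^{*n}(x)=Y\int\Theta(s+i\xi)\,e^{-6ib_ns\cdot\xi}\,\varphi_s(\xi)^n\,d\xi .
\end{equation}
For $g=\rho_n$ we have $\Theta=\Psi^kG_n$, where $G_n(w)=\int_a^{b_n}e^{-A^2+Aw\cdot w}dA$. All estimates below are uniform in $x$.

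For $g=\gamma_{3b_n}$ the integrand in \eqref{E:inv} is $e^{3b_n|s|^2}e^{-3b_n|\xi|^2}\varphi_s(\xi)^n$. Apply Lemma~\ref{L:local}(iii) with $A=3b_n$, and note that $\int_{|\xi|>\delta}e^{-3b_n|\xi|^2}d\xi=o(n^{-d/2})$. We obtain
\begin{equation}\label{E:gauss}
\gamma_{3b_n}*\mu^{*n}(x)\ge cn^{-d/2}Ye^{3b_n|s|^2}.
\end{equation}

Suppose that $|s|^2\ge b_n$. By \eqref{E:inv} and \eqref{E:Psi}, $|\rho_n*\mu^{*n}(x)|\le CYe^{C|s|+b_n|s|^2}$. By \eqref{E:gauss}, the second term of $\sigma_n$ contributes at least $cn^{-d/2}Ye^{2b_n|s|^2}$, which is larger for large $n$. So $\sigma_n*\mu^{*n}(x)>0$.

Suppose now that $|s|^2<b_n$, so that $e^{|s|}=n^{o(1)}$. By \eqref{E:gauss} it is enough to prove that $\rho_n*\mu^{*n}(x)>0$. This real number is a positive multiple of $\int B\varphi_s^n\,d\xi$, where
\[
B(\xi)=\frac{\Psi(s+i\xi)^k\,G_n(s+i\xi)}{\Psi(s)^k\,G_n(s)}\,e^{-6ib_ns\cdot\xi}.
\]
For $|\xi|\le\delta$ we have $|G_n(s+i\xi)|\le G_n(s)$ and $|\nabla G_n(s+i\xi)|\le2b_n(|s|+1)G_n(s)$. With \eqref{E:Psi}, this shows that $B$ has Lipschitz constant $n^{o(1)}$ there. Also $n\Sigma(s)\ge n^{1-o(1)}I$. By Lemma~\ref{L:local}(iii) with $A=0$, the integral over $|\xi|\le\delta$ has real part at least $cn^{-d/2}$.

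For $|\xi|>\delta$,
\[
|G_n(s+i\xi)|\le Ce^{-|\xi|^2}\int_a^{b_n}e^{-A^2+A(|s|^2-\delta^2)}\,dA .
\]
The last integral is at most $e^{-a\delta^2}G_n(s)$. If $|s|^2\ge2a$, it is also at most
\[
\sqrt\pi\,e^{(|s|^2-\delta^2)^2/4}\le Ce^{-\delta^2|s|^2/2}G_n(s),
\]
because integration over $[|s|^2/2,|s|^2/2+1]$ gives $G_n(s)\ge e^{|s|^4/4-1}$. Summing Lemma~\ref{L:peaks} over unit cubes and using \eqref{E:Psi}, we find
\[
\int_{|\xi|>\delta}|B||\varphi_s|^n\,d\xi\le Cn^{-d/2}\exp\big(C|s|-\delta^2\max\{a,|s|^2/2\}\big)\le Ce^{-a\delta^2/2}n^{-d/2}.
\]
The constants do not depend on $a$. Choosing $a$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, {\rm(b)$\Rightarrow$(c)}]
Let $\Phi$ be a ridge function; we may assume $\Phi\not\equiv0$. Ansari's theorem gives $HC(T)=HC(T^2)=HC(-T)$, so we may also assume $\Phi(0)>0$. With the functionals of Theorem~\ref{T:pos}, choose $g\in\X$ with $\sigma(g)<0$. There is a neighborhood of $g$ on which $\sigma_n<0$ for all large $n$. The orbit of a nonnegative function enters it only finitely often, and so is not dense.
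\end{proof}

\subsection{Kernels of bounded variation on the line}
The dual of $C^\infty(\R,\R)$ contains no Gaussians. For the kernels of Theorem~\ref{T:smooth}(ii), the behavior of $\Phi$ for large $|\Re z|$ lets us do without them.

\begin{proof}[Proof of Theorem~\ref{T:smooth}{\rm(ii)}]
In view of part (i), we need only treat a ridge function $\Phi$, and as before we may assume $\Phi(0)>0$. Since $\mu$ is not a point mass, Lemmas~\ref{L:local} and~\ref{L:peaks} apply. For an integer $M\ge2$ let
\[
\Theta(z)=\Psi(z)^3\Big(\frac{\sinh z}{z}\Big)^M .
\]
This function is positive on $\R$. It is the symbol of a real distribution $\sigma\ne0$ supported in $[a',b']=[6a-M,6b+M]$. We show that, for a suitable $M$, the continuous function $\sigma*\mu^{*n}$ is nonnegative for large $n$. Then $\langle\sigma,T^n(f^2)\rangle\ge0$ for all $f$ and all large $n$, so no square is hypercyclic.

Integration by parts gives
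\[
\Phi(z)=p(b-)\,z^{-1}e^{bz+\epsilon(z)}\qquad(\Re z\ge S/2),
\]
where $\epsilon$ is holomorphic and real on the real axis, and $\epsilon_S=\sup_{\Re z\ge S/2}|\epsilon(z)|\to0$ as $S\to\infty$. Let $s\ge S$. On the strip $|\Re z-s|\le s/4$, Cauchy's estimate gives $L''(z)=z^{-2}+O(\epsilon_Ss^{-2})$. Fix $S$ large, independently of $M$. Then $s^2\Sigma(s)\in[\frac12,2]$. Since $\Psi=\Phi^2L''$, we also have $\log\Theta(s)=b's+O(\log s)$, and on that strip
\begin{equation}\label{E:strip}
|\Theta(z)e^{-b'z}|\le C_M\Theta(s)e^{-b's}.
\end{equation}
Moreover
\[
\varphi_s(sy)=\frac{e^{iy+\omega(y)}}{1+iy},\qquad\omega(y)=\epsilon(s+isy)-\epsilon(s)-isy\,\epsilon'(s),
\]
and $|\Re\omega(y)|\le C\epsilon_S\min\{1,y^2\}$. So, if $S$ was chosen large enough, uniformly in $s\ge S$ we have
\begin{equation}\label{E:edge}
|\varphi_s(sy)|\le(1+y^2)^{-1/4},\qquad\log\varphi_s(sy)=-\tfrac12s^2\Sigma(s)y^2+O(|y|^3)\quad(y\to0).
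\end{equation}
The symmetric statements hold for $s\le-S$.

The function $\sigma*\mu^{*n}$ vanishes outside $(na+a',nb+b')$. For $x$ in this interval, the asymptotics above show that $nu(s)+\log\Theta(s)-sx$ attains its minimum at some $s\in\R$. By Fourier inversion, $\sigma*\mu^{*n}(x)$ is a positive multiple of
\[
\int B(\xi)\varphi_s(\xi)^n\,d\xi,\qquad B(\xi)=\frac{\Theta(s+i\xi)}{\Theta(s)}\,e^{-i\xi\Theta'(s)/\Theta(s)} .
\]

Suppose that $|s|\ge S$. By \eqref{E:strip} and Cauchy's estimate, $y\mapsto B(sy)$ is bounded and Lipschitz, uniformly in $s$. Substitute $\xi=|s|y/\sqrt n$. By \eqref{E:edge} and dominated convergence, the integral equals $(\sqrt{2\pi}+o(1))(n\Sigma(s))^{-1/2}$ uniformly in $s$. So it is positive for large $n$.

Suppose that $|s|\le S$. By Lemma~\ref{L:local}(iii), the part over $|\xi|\le\delta$ has real part at least $cn^{-1/2}$ for large $n$, with $c$ independent of $M$. There is $\theta<1$ such that, for $|s|\le S$ and $|\xi|\ge\delta$,
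\[
\Big|\frac{\sinh(s+i\xi)}{s+i\xi}\Big|\le\frac{\sinh s}{s}\min\{\theta,C/|\xi|\}.
\]
By Lemma~\ref{L:peaks} and \eqref{E:Psi}, the remaining part is at most $C\theta^{M-2}n^{-1/2}$, with $C$ independent of $M$. A large $M$ makes the integral positive.
\end{proof}

For general kernels, the functionals in Theorem~\ref{T:pos} do not have compact support. This leaves one case of Question~\ref{Q:1} undecided when no growth restriction is imposed.

\begin{question}\label{Q:2}
Can a convolution operator whose symbol is a ridge function support a hypercyclic algebra on $C^\infty(\R^d,\R)$?
\end{question}

\end{document}
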